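\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Independent coefficient fields and the inverse Galois problem}
\author{Claude}
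\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m$ be an odd multiple of $3$ and let $F=\QQ(\zeta_m)^+$. For each large prime $q\equiv 2\pmod 3$, we find a non-CM newform of weight $3$ whose projective coefficient field $K_q$ contains $F$ and has a single prime of odd ramification index over each prime of $F$ dividing $q$. We deduce, without Maeda's conjecture, that almost every element of $\Gal(\Qbar/F)$ fixes a conjugate of $K_q$ for infinitely many $q$. As an application, $\PSL_2(\FF_\ell)$ is a Galois group over $\QQ$ with an inertia group of order $m$ for a set of primes $\ell$ of density one among those for which it has an element of that order.
\end{abstract}

\maketitle

\section{Introduction}

A non-CM newform $f=\sum a_n e^{2\pi i nz}$ of weight at least $2$ and nebentypus $\chi$ determines a number field $K$, generated by the numbers $r_\ell=a_\ell^2/\chi(\ell)$ with $\ell$ a prime not dividing the level. By a theorem of Ribet \cite{Ri}, all but finitely many primes $\lambda$ of $K$ give an extension of $\QQ$ with group $\PSL_2(\FF_\lambda)$ or $\PGL_2(\FF_\lambda)$. Zywina \cite{Zy} determined which of the two occurs, and used forms of weight $3$ to obtain simple groups over fields of odd degree.

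The reach of this method depends on how primes split in $K$. Local conditions on $f$ force $K$ to contain a chosen real cyclotomic field $F$. Dieulefait and Wiese \cite{DW} used this to realize $\PSL_2(\FF_{\ell^r})$, for each $r$, for a positive density of primes $\ell$. To pass to density one, one needs many forms whose extensions $K/F$ behave independently. Wiese \cite{Wi} obtained such independence in level one by assuming Maeda's conjecture.

In this paper we prove an independence statement of this kind unconditionally, for the primes that split in $F$. We do not determine the degree or the Galois group of any of the fields involved. Their ramification at one prime turns out to be enough. We fall short of the density-one statement for $\PSL_2(\FF_{\ell^r})$ with $r>1$, which concerns the primes that do not split in $F$; see Remark~\ref{R:short}.

We write $G_k=\Gal(\Qbar/k)$ for a number field $k\subseteq\Qbar\subseteq\mathbb C$, and give it the Haar probability measure.

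\subsection{General results}\label{SS:general}

Fix an odd multiple $m$ of $3$, and a prime $p\equiv 1\pmod m$ with $3\nmid (p-1)/m$. There are infinitely many such $p$. Put
\[
N=3p,\qquad F=\QQ(\zeta_m+\zeta_m^{-1}),\qquad \varepsilon=\big(\tfrac{-3}{\cdot}\big).
\]
Let $\psi$ be a Dirichlet character modulo $p$ of order $m$, and put $\chi=\varepsilon\psi$. This is an odd primitive character modulo $N$. Let $\calQ$ be the set of primes $q\equiv 2\pmod 3$ with $q>q_0$. The constant $q_0$, which is specified in \S\ref{SS:CM}, and all implied constants depend only on $p$.

\begin{theorem}\label{T:odd place}
For each $q\in\calQ$, there is a non-CM newform $f_q$ of weight $3$, level $Nq$ and nebentypus $\chi$ whose field $K=K_q$ contains $F$ and has the following properties.
\begin{enumerate}[\upshape(i)]
\item The degree $[K_q:F]$ is odd and at most $\big((p+1)(q-1)+1\big)/3$.
\item Over each prime of $F$ dividing $q$, exactly one prime of $K_q$ has odd ramification index. It has residue degree $1$ over $F$.
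\item The field $K_q$ is linearly disjoint over $F$ from every Galois extension of $F$ that is unramified at some prime dividing $q$.
\end{enumerate}
\end{theorem}

Part (iii) gives an infinite sequence of linearly disjoint fields $K_q$. This sequence may be very sparse, whereas the only lower bound we have for the probability of fixing a conjugate of $K_q$ is $1/[K_q:F]$. Our main result uses all of $\calQ$ at once.

\begin{theorem}\label{T:main}
Fix $s\in\{\pm1\}$. For almost every $\sigma\in G_F$, there are infinitely many $q\in\calQ$ such that $\sigma$ fixes an $F$-conjugate of $K_q$ pointwise and $\sigma(\sqrt q)=s\sqrt q$. The set of $\sigma$ for which there is no such $q\le x$ has measure $O(1/\log\log x)$.
\end{theorem}

\subsection{Realizing $\PSL_2(\FF_\ell)$ with prescribed inertia}

For a prime $\ell>m$, the groups $\PSL_2(\FF_\ell)$ and $\PGL_2(\FF_\ell)$ contain an element of order $m$ if and only if $\ell\equiv\pm1\pmod m$.

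\begin{theorem}\label{T:IGP}
Let $m$ and $p$ be as in \S\ref{SS:general}. For all primes $\ell\equiv\pm1\pmod m$ outside a set of density zero, each of $\PSL_2(\FF_\ell)$ and $\PGL_2(\FF_\ell)$ is the Galois group of an extension of $\QQ$ whose inertia groups at $p$ are cyclic of order $m$. The extension can be taken unramified at all finite primes except $3$, $p$, $\ell$ and one other.
\end{theorem}

\begin{remark}\label{R:short}
If $\sigma$ has order $r$ on $F$, then a prime of degree $r$ in $K_q$ corresponds to a fixed point of $\sigma$ on a product of $r$ sets of embeddings of $K_q$. Inertia at $q$ has one orbit of odd length on each factor, but it can have many on the product. The argument of \S\ref{S:main} would need control of the odd ramification indices in Theorem~\ref{T:odd place}(ii). We expect these to be $1$ for most $q$, and have not been able to prove it.
\end{remark}

\subsection{The method}

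A newform of weight $3$ that is Steinberg at $q$ satisfies $a_q^2=\chi(q)q$. For $q\equiv2\pmod3$, this forces a prime of $K$ above $q$ to have even ramification index unless the residual representation is induced from $\QQ(\sqrt{-3})$. The effect of Steinberg primes on the endomorphism algebra of a newform was studied by Brown and Ghate \cite{BG}; see also \cite{GGQ}. For the relation between congruences and ramification in coefficient fields, see \cite{FG}.

Our choice of $\psi$ leaves only one induced representation, and we show that the forms with this reduction are cut out by an Eisenstein polynomial. The tools are Serre's trace argument \cite[\S3]{Se} and restriction to the supersingular locus, as developed by Robert, Serre and Edixhoven \cite{Ro,Ed}. Theorem~\ref{T:main} then follows from a second moment estimate. It replaces the Borel--Cantelli argument for linearly disjoint fields that is familiar from field arithmetic \cite[Ch.~18]{FJ}.

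\section{The fields $K$ and $L$}\label{S:fields}

Fix a prime $q\equiv2\pmod3$ with $q>p$. Let $\calN(\psi)$ be the set of newforms of weight $3$, level $Nq$ and nebentypus $\varepsilon\psi$. Let $\calN$ be the union of these sets over all $\psi$ of order $m$.

We recall the local structure of a form $f\in\calN(\psi)$; see \cite{AL,Ca}. At $3$ and at $p$, it is a principal series with exactly one ramified character. Inertia at these primes acts in the associated Galois representations, of residue characteristic prime to $N$, through $1\oplus\varepsilon$ and $1\oplus\psi$ respectively. The coefficients $a_3$ and $a_p$ are the values at Frobenius of the unramified summands. At $q$, the form is an unramified twist of the Steinberg representation, and $a_q^2=-\psi(q)q$. In particular, $f$ is not CM.

Comparing conductors shows that the twists of $f$ lying in $\calN$ are exactly those by
\begin{equation}\label{E:twists}
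1,\quad \varepsilon,\quad \psi^{-1},\quad \varepsilon\psi^{-1}.
\end{equation}
Let $\Omega$ be the set of twist classes in $\calN$. The group $G_\QQ$ acts on it. The map sending a class to the pair $\tau=\{\psi,\psi^{-1}\}$ is equivariant, and the set of such pairs is isomorphic to $\Hom(F,\Qbar)$ as a $G_\QQ$-set. Write $\Omega_\tau$ for the fibre over $\tau$.

Since $m$ is odd, we may define
\[
b_n=a_n\,\psi(n)^{-(m+1)/2}\qquad\text{for }\gcd(n,N)=1.
\]
Twisting $f$ by $\psi^{-1}$ leaves $b_n$ unchanged, and twisting by $\varepsilon$ multiplies it by $\varepsilon(n)$. We have $b_q^2=-q$. Fix $\varpi=\sqrt{-q}$, and let $\calN^+(\psi)$ be the set of $f\in\calN(\psi)$ with $b_q=\varpi$. Since $\varepsilon(q)=-1$, the natural map
\begin{equation}\label{E:bijection}
\calN^+(\psi)\longrightarrow\Omega_\tau
\end{equation}
is bijective.

Following \cite{Zy}, let $L$ be the field obtained from $K$ by adjoining the square roots of the $r_\ell$.

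\begin{lemma}\label{L:KL}
For $f\in\calN$, the stabilizer of its class in $G_\QQ$ is $G_K$. In particular, $F\subseteq K$. Moreover, $L=K(\sqrt q)$.
\end{lemma}
\begin{proof}
The numbers $r_\ell$ are invariant under twisting. Conversely, the full coefficient field of $f$ is Galois over $K$, and its Galois group is the group of inner twists \cite[Lemma~2.2]{Zy}. This proves the first claim.

By (\ref{E:twists}), we have $b_\ell\in K$ if $\varepsilon(\ell)=1$, and $b_\ell b_q\in K$ if $\varepsilon(\ell)=-1$. In these two cases $r_\ell$ equals $b_\ell^2$ and $(b_\ell b_q)^2/q$, respectively. As $f$ is not CM, some $b_\ell$ with $\varepsilon(\ell)=-1$ is non-zero. Hence $L=K(\sqrt q)$.
\end{proof}

\begin{lemma}\label{L:odd}
The set $\Omega_\tau$ has $\big((p+1)(q-1)+1\big)/3$ elements. This number is odd.
\end{lemma}
\begin{proof}
For a squarefree multiple $N'$ of $N$ with $t$ prime factors, the Cohen--Oesterl\'e formula \cite{CO} reads
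\[
\dim S_3(N',\chi)=\frac16\prod_{\ell\mid N'}(\ell+1)-2^{t-1}+\frac13\sum_{x^2+x+1\equiv0\ (N')}\chi(x).
\]
The kernel of $\psi$ has order $(p-1)/m$, so $\psi$ is non-trivial on the cube roots of unity in $\FF_p$. The last sum is therefore $-1$ for $N'=N$. It is empty for $N'=Nq$. The two dimensions are $(2p-5)/3$ and $2(p+1)(q+1)/3-4$. Subtracting twice the first from the second gives
\[
\#\calN(\psi)=\big(2(p+1)(q-1)+2\big)/3,
\]
and $\#\Omega_\tau$ is half of this.
\end{proof}

\begin{lemma}\label{L:disc}
For $f\in\calN$, we have $\log|\disc K|=O(q\log q)$.
\end{lemma}
\begin{proof}
The series $\sum_{\gcd(n,N)=1}b_ne^{2\pi inz}$ and its Galois conjugates lie in $S_3(N^2q,\varepsilon)$. Let $E\supseteq K$ be the field generated by the $b_n$, and let $D$ be its degree. The $D$ conjugates are eigenforms with distinct systems of eigenvalues, so they are linearly independent. By the valence formula, a form in this space is determined by its first $O(q)$ coefficients.

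It follows that $D=O(q)$, and that $E$ has a $\QQ$-basis consisting of algebraic integers $b_n$ with $n=O(q)$. By Deligne's bound, all conjugates of $b_n$ have absolute value at most $n^2$. Hadamard's inequality gives $\log|\disc E|=O(D\log q)$. Finally, $\disc K$ divides $\disc E$.
\end{proof}

\section{Proof of Theorem~\ref{T:odd place}}\label{S:local}

\subsection{A CM form}\label{SS:CM}

Let $M=\QQ(\sqrt{-3})$. The character $\psi$ is even and is non-trivial on the cube roots of unity. So exactly one prime $\pp$ of $M$ above $p$ satisfies $u^2\psi(u\bmod\pp)=1$ for all units $u$ of $M$. The rule
\[
(\alpha)\longmapsto\alpha^2\,\psi(\alpha\bmod\pp)
\]
then defines a Hecke character of conductor $\pp$. Its theta series $g$ is a newform in $S_3(N,\chi)$, with $a_\ell(g)=0$ for all primes $\ell\equiv2\pmod3$.

The space $S_3(N,\chi)$ has a basis of newforms because $\chi$ is primitive. Choose $q_0\ge p$ so that, for every $\psi$, the form $g$ is not congruent to another of these newforms modulo a prime of residue characteristic $q>q_0$. Here and below, a \emph{congruence} of eigenforms is a congruence of the coefficients $a_n$ with $q\nmid n$.

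For the rest of this section, fix $q\in\calQ$, a character $\psi$, and an embedding $\Qbar\subseteq\Qbar_q$. Let $I\subseteq G_F$ be the corresponding inertia group, and let $I^0$ be its index $2$ subgroup fixing $\varpi$. Let $\OO$ be the ring of integers of $\QQ_q^{\mathrm{nr}}(\varpi)$. It is a henselian discrete valuation ring with uniformizer $\varpi$ and residue field $\FF=\overline\FF_q$, and it contains the coefficients of $g$.

\subsection{Modular forms modulo $q$}\label{SS:mod q}

On the curve $X_1(N)$ over $\FF$, put $M_k=H^0(\underline\omega^k)$, and let $S_k$ be the subspace of cusp forms. Let $W_k$ be the space of sections of $\underline\omega^k$ on the reduced supersingular locus. The diamond operators and the operators $T_n$ with $q\nmid n$ act on these spaces; we include the operators at $3$ and $p$. The Hasse invariant $A$ gives a Hecke-equivariant exact sequence
\begin{equation}\label{E:ss}
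0\longrightarrow M_{k-q+1}\xrightarrow{\ A\ }M_k\longrightarrow W_k\longrightarrow H^1(\underline\omega^{k-q+1}).
\end{equation}

Let $\omega$ and $\omega_2$ be the fundamental characters of $I$ of levels $1$ and $2$. By the \emph{inertial characters} of a system of eigenvalues, we mean the two characters in the semisimplified restriction to $I$ of its Galois representation. We use the following known facts.
\begin{enumerate}[(a)]
\item Pullback by Frobenius defines $V\colon M_1\to M_q$, which sends $h(z)$ to $h(qz)$ and commutes with our operators. It also defines an equivariant isomorphism $W_1\to W_q$, since Frobenius permutes the supersingular points. See \cite[\S4]{Gr}.
\item Suppose that $h\in M_k$ has $a_n(h)=0$ whenever $q\nmid n$. Then $h=0$ if $k=q+2$, and $h\in VM_1$ if $k=q$. This is Katz's description of the kernel of the theta operator \cite{Ka}.
\item Multiplication by $E_{q+1}$ is an isomorphism $W_k\to W_{k+q+1}$, and $T_n(E_{q+1}h)=nE_{q+1}T_nh$. See \cite{Ro} and \cite[\S7]{Ed}.
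\item For $2\le k\le q$, the inertial characters of a system in $M_k$ are $\{1,\omega^{k-1}\}$ or $\{\omega_2^{k-1},\omega_2^{q(k-1)}\}$. For cusp forms, these are theorems of Deligne and Fontaine \cite[Theorems~2.5 and~2.6]{Ed}.
\item A system in $M_1$ or in $H^1(\underline\omega)$ has two equal inertial characters. Indeed, a system of weight $1$ is ordinary in weight $q$ \cite[\S4]{Gr}. By Serre duality, a system in $H^1(\underline\omega)$ is a twist of one in $S_1$ \cite[\S7]{Ed}.
\end{enumerate}

Let $\mm$ be the maximal ideal of the Hecke algebra given by the reduction $\bar g$ of $g$. Its inertial characters are $\omega_2^2$ and $\omega_2^{2q}$, which are distinct. By the choice of $q_0$,
\begin{equation}\label{E:rigid}
(S_3)_\mm=\FF\bar g.
\end{equation}

\begin{lemma}\label{L:socle}
We have $\dim_\FF W_{q+2}[\mm]\le1$.
\end{lemma}
\begin{proof}
By (c) and (a), there are isomorphisms $W_{q+2}\cong W_1\cong W_q$. They identify $W_{q+2}[\mm]$ with $W_q[\mm']$, where $\mm'$ is the system $T_n\mapsto a_n(\bar g)/n$. The inertial characters of $\mm'$ are distinct, so by (e) it occurs in neither $M_1$ nor $H^1(\underline\omega)$. Localizing (\ref{E:ss}) gives $W_q[\mm']\cong M_q[\mm']$.

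If $h\in M_q[\mm']$ has $a_1(h)=0$, then $a_n(h)=a_1(T_nh)=0$ for all $n$ prime to $q$. By (b), $h$ lies in $V(M_1[\mm'])=0$.
\end{proof}

\subsection{From level $Nq$ to weight $q+2$}

Let $w$ be the Atkin--Lehner operator at $q$ on $S_3(Nq,\chi)$, normalized to be unitary. We use its standard properties \cite{AL}. It commutes with $T_n$ for $q\nmid n$, and its square is multiplication by a root of unity. On a newform, it acts by a fixed root of unity times $a_q/\sqrt q$. It sends a form $h$ of level $N$ to a root of unity times $q^{3/2}h(qz)$.

One eigenspace of $w$ is therefore spanned by $\calN^+(\psi)$ together with the forms
\[
h^+=h(z)+c\,\varpi^3h(qz),\qquad h\in S_3(N,\chi),
\]
for a certain root of unity $c\in\OO$. This eigenspace is defined over $\OO[1/\varpi]$. Let $\Lambda$ be the lattice of forms in it with Fourier coefficients in $\OO$.

\begin{lemma}\label{L:weight}
Reduction of Fourier expansions gives a Hecke-equivariant injection $\Lambda/\varpi\Lambda\hookrightarrow S_{q+2}$, which sends $g^+$ to $A\bar g$.
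\end{lemma}
\begin{proof}
We follow \cite[\S3]{Se}. Put $P(z)=E_{q-1}(z)-q^{q-1}E_{q-1}(qz)$. Then $P\equiv1\pmod q$, and
\[
P|w=q^{(q-1)/2}\big(E_{q-1}(qz)-E_{q-1}(z)\big)\equiv0\pmod{q^{(q+1)/2}}.
\]
For $f\in\Lambda$, the trace to level $N$ of the weight $q+2$ form $fP$ is
\[
\Tr(fP)=fP+\zeta\,q^{-q/2}\,U_q\big((f|w)(P|w)\big),
\]
where $\zeta$ is a root of unity. Since $f|w$ is a unit multiple of $f$, the second term is divisible by $\varpi$. So $f\equiv\Tr(fP)\pmod\varpi$. The remaining assertions can be read off from Fourier expansions.
\end{proof}

\subsection{The induced representations}

\begin{lemma}\label{L:dihedral}
Suppose that $f\in\calN^+(\psi)$ satisfies $a_\ell(f)\equiv0$ for all primes $\ell\ne q$ with $\varepsilon(\ell)=-1$. Then $f$ is congruent to $g$.
\end{lemma}
\begin{proof}
Let $\bar\rho$ be the semisimple residual representation of $f$. It is isomorphic to $\bar\rho\otimes\varepsilon$, so it is induced from a character $\varphi\colon G_M\to\FF^\times$. The local description in \S\ref{S:fields} shows that, after conjugating $\varphi$ if necessary, it is unramified outside $\pp q$ and agrees with $\psi$ on inertia at $\pp$. Since $q$ is inert in $M$, the inertial characters of $\bar\rho$ are $\varphi|_I$ and $\varphi|_I^q$.

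By Lemma~\ref{L:weight} and (\ref{E:ss}), the system of $f$ occurs in $M_3$ or in $W_{q+2}$. In the second case, the system of $\bar\rho\otimes\omega^{-1}$ occurs in $W_q$, and hence in $M_q$ or $H^1(\underline\omega)$. The pair $\{1,\omega^2\}$ is not of the form $\{\varphi|_I,\varphi|_I^q\}$. So (d) and (e) leave three possibilities: $\varphi|_I$ is $\omega_2^2$, or $\omega_2^{2q}$, or a power of $\omega$.

View $\varphi$ as an id\`ele class character and evaluate it at the global unit $\zeta_3$. This gives
\[
\varphi_\pp(\zeta_3)\,\varphi_q(\zeta_3)=1.
\]
The first factor is a primitive cube root of unity determined by $\psi$. If $\varphi|_I$ is a power of $\omega$, then the second factor is $1$, because $\zeta_3$ has norm $1$. The other two possibilities give mutually inverse primitive cube roots of unity, because $q\equiv-1\pmod3$. Hence $\varphi|_I$ is determined by $\psi$.

The field $M$ has class number $1$, so $\varphi$ is determined by $\psi$. The same reasoning applies to $g$. Thus $f$ and $g$ have isomorphic residual representations, and these determine the reductions of all $a_n$ with $q\nmid n$.
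\end{proof}

\subsection{An Eisenstein polynomial}

\begin{proposition}\label{P:eisenstein}
The forms in $\calN^+(\psi)$ that are congruent to $g$ make up at most one orbit of $I^0$.
\end{proposition}
\begin{proof}
We may assume that there is such a form. The space spanned by $\Lambda_\mm$ has a basis consisting of these forms and $g^+$. Let $\TT$ be the $\OO$-algebra generated by the operators $T_n$, $q\nmid n$, on $\Lambda_\mm$. It is local and reduced.

We first check that the pairing
\[
\TT\times\Lambda_\mm\to\OO,\qquad(T,f)\mapsto a_1(Tf),
\]
is perfect. By Lemma~\ref{L:weight} and (b), the map $\Lambda_\mm\to\Hom(\TT,\OO)$ is injective modulo $\varpi$. If $T$ pairs to zero with every $f$, then every $Tf$ pairs to zero with $\TT$, so $T=0$. The two modules therefore have the same rank, and the pairing is perfect.

Write $\bar\mm$ for the maximal ideal of $\TT/\varpi\TT$, and put $\bar\Lambda=\Lambda_\mm/\varpi\Lambda_\mm$. Under the pairing, the annihilator of $\bar\mm$ is the line spanned by $A\bar g$. Hence
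\[
\bar\Lambda/\FF A\bar g\ \cong\ \Hom_\FF(\bar\mm,\FF).
\]
By (\ref{E:ss}) and (\ref{E:rigid}), the left side embeds in $W_{q+2}$. The $\mm$-torsion of the right side is dual to $\bar\mm/\bar\mm^2$. Lemma~\ref{L:socle} now shows that $\bar\mm$ is principal.

It follows that $\TT=\OO[t]$ for some $t$, which we may take to annihilate $g^+$. Then
\[
\TT=\OO[X]/\big(XH(X)\big),
\]
where $H$ is monic and $H\equiv X^e\pmod\varpi$ with $e\ge1$. The roots of $H$ correspond bijectively and $I^0$-equivariantly to the newforms in the statement.

By perfectness, there is a $u\in\TT$ with $a_1(uf)=a_q(f)$ for all $f\in\Lambda_\mm$. On each of our newforms, $u$ acts by the same uniformizer $\varpi'=\psi(q)^{(m+1)/2}\varpi$. So $u-\varpi'$ is a multiple of $H(t)$ in $\TT$. On $g^+$, the element $u$ acts by
\[
a_q(g)+c\varpi^3=c\varpi^3.
\]
Evaluating at $g^+$, we find that $H(0)$ divides $c\varpi^3-\varpi'$, which is a uniformizer. Thus $H$ is an Eisenstein polynomial over $\OO$, and $I^0$ is transitive on its roots.
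\end{proof}

\subsection{End of proof}

\begin{proposition}\label{P:one orbit}
The group $I$ has exactly one orbit of odd length on $\Omega_\tau$.
\end{proposition}
\begin{proof}
There is at least one by Lemma~\ref{L:odd}. Suppose that the class of $f\in\calN^+(\psi)$ lies in such an orbit. Its stabilizer has odd index in $I$, so it contains an element $\iota\notin I^0$. This element fixes $\psi$ and negates $\varpi$. By (\ref{E:twists}), we must have $\iota(f)=f\otimes\varepsilon$.

Since $\iota$ acts trivially on $\FF$, the hypothesis of Lemma~\ref{L:dihedral} holds, and $f$ is congruent to $g$. By Proposition~\ref{P:eisenstein} and (\ref{E:bijection}), all such classes lie in one orbit.
\end{proof}

Proposition~\ref{P:one orbit} holds for every $\tau$ and every inertia group at $q$. A $G_F$-orbit of odd size contains an $I$-orbit of odd length. So $G_F$ has exactly one orbit of odd size on $\Omega_\tau$, and that orbit contains the odd orbit of each inertia group at $q$.

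Fix $\tau$, and call this $G_F$-orbit $X_q$. Let $f_q\in\calN(\psi)$ represent one of its elements. By Lemma~\ref{L:KL},
\[
X_q\cong\Hom_F(K_q,\Qbar).
\]
Part (i) of Theorem~\ref{T:odd place} follows from Lemma~\ref{L:odd}.

A prime of $K_q$ with ramification index $e$ and residue degree $d$ over $F$ contributes $d$ inertia orbits of length $e$. This gives (ii).

For (iii), let $F'/F$ be a Galois extension that is unramified at some prime over $q$. The normal subgroup $\Gal(\Qbar/F')$ of $G_F$ contains an inertia group $I$ at $q$. Its orbits on $X_q$ all have the same size, which is odd. Each of them therefore contains an odd orbit of $I$, so there is only one. This is the asserted linear disjointness. \qed

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

\subsection{Some group theory}

For a finite $G_F$-set $Z$, let $\fix_Z(\sigma)$ be the number of points fixed by $\sigma$. If $Z$ is transitive of odd size and $\eta$ is a non-trivial quadratic character of $G_F$, then
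\begin{equation}\label{E:burnside}
\int\fix_Z=1\qquad\text{and}\qquad\int\fix_Z\cdot\eta=0.
\end{equation}
Indeed, the second integral is the average of $\eta$ over a point stabilizer, and a subgroup of odd index cannot lie in $\ker\eta$.

Let $\eta_q(\sigma)=\sigma(\sqrt q)/\sqrt q$. For distinct $q,q'\in\calQ$, the characters $\eta_q$, $\eta_{q'}$ and $\eta_q\eta_{q'}$ are non-trivial on $G_F$, because $F$ is unramified at $q$ and $q'$. Define
\[
\phi_q=\fix_{X_q}\cdot\,(1+s\eta_q).
\]
This function is non-negative, and it is positive at $\sigma$ exactly when $q$ has the property in Theorem~\ref{T:main}. By (\ref{E:burnside}),
\begin{equation}\label{E:diagonal}
\int\phi_q=1\qquad\text{and}\qquad\int\phi_q^2\le2\,\#X_q=O(q).
\end{equation}

Let $\nu(q,q')$ be the largest number of points of $X_q$ that are moved by an inertia group at $q'$. The next lemma says that $\phi_q$ and $\phi_{q'}$ can be positively correlated only to the extent that $q'$ ramifies in $K_q$.

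\begin{lemma}\label{L:covariance}
For distinct $q,q'\in\calQ$, we have $\int\phi_q\phi_{q'}\le1+4\nu(q,q')$.
\end{lemma}
\begin{proof}
For each $y\in X_{q'}$, choose an inertia group $I_y$ at $q'$ whose unique odd orbit on $X_{q'}$ contains $y$. This is possible because $G_F$ is transitive on $X_{q'}$. Call a pair $(x,y)\in X_q\times X_{q'}$ \emph{good} if $I_y$ fixes $x$.

Suppose that $(x,y)$ is good. The stabilizer $H_x$ of $x$ in $G_F$ contains $I_y$. So $H_x$ has exactly one orbit of odd length on $X_{q'}$, and that orbit contains $y$. The $G_F$-orbits on $X_q\times X_{q'}$ correspond to the $H_x$-orbits on $X_{q'}$, with sizes multiplied by the odd number $\#X_q$. Hence $G_F$ has exactly one orbit $Z$ of odd size on the product, and every good pair lies in $Z$.

The product $\phi_q\phi_{q'}$ counts the pairs fixed by $\sigma$, each with the weight $(1+s\eta_q)(1+s\eta_{q'})$, which lies in $[0,4]$. By (\ref{E:burnside}) applied to $Z$, the good pairs contribute at most $1$ to the integral.

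For each $y$, there are at most $\nu(q,q')$ points $x$ for which $(x,y)$ is not good. The remaining pairs therefore contribute at most
\[
4\nu(q,q')\int\fix_{X_{q'}}=4\nu(q,q').\qedhere
\]
\end{proof}

\subsection{End of proof}

An inertia orbit of length $e\ge2$ on the embeddings of $K_q$ contributes at least $e-1\ge e/2$ to the valuation of its discriminant. So $\nu(q,q')\le2v_{q'}(\disc K_q)$. By Lemma~\ref{L:disc},
\begin{equation}\label{E:budget}
\sum_{q'>q}\nu(q,q')\le\frac{2\log|\disc K_q|}{\log q}=O(q).
\end{equation}

With sums over the primes $q\in\calQ$ up to $x$, put
\[
\Phi_x=\sum_{q\le x}\frac{\phi_q}{q}\qquad\text{and}\qquad\mu_x=\int\Phi_x=\sum_{q\le x}\frac1q\sim\tfrac12\log\log x.
\]
Combining (\ref{E:diagonal}), Lemma~\ref{L:covariance} and (\ref{E:budget}) gives
\[
\int(\Phi_x-\mu_x)^2\le\sum_{q\le x}\frac{O(q)}{q^2}+8\sum_{q\le x}\frac1{q^2}\sum_{q'>q}\nu(q,q')=O(\mu_x).
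\]
By Chebyshev's inequality, the set on which $\Phi_x\le\mu_x/2$ has measure $O(1/\mu_x)$. This set contains every $\sigma$ that has no suitable $q\le x$, which proves the quantitative assertion.

Finally, $\Phi_x$ is non-decreasing in $x$ and $\mu_x\to\infty$. So $\Phi_x(\sigma)\to\infty$ for almost every $\sigma$, and then $\phi_q(\sigma)>0$ for infinitely many $q$. \qed

\section{Proof of Theorem~\ref{T:IGP}}

We use the following form of the theorems of Ribet and Zywina \cite[Theorems~1.1 and~1.2(i)]{Zy}. Let $f$ be a non-CM newform of odd weight at least $3$. For all but finitely many primes $\lambda$ of $K$, the projective residual image at a prime above $\lambda$ is $\PSL_2(\FF_\lambda)$ if $\lambda$ splits completely in $L$, and is $\PGL_2(\FF_\lambda)$ otherwise.

Fix $s\in\{\pm1\}$ and a large $x$. The primes $\ell\equiv\pm1\pmod m$ are those that split completely in $F$. Apply Theorem~\ref{T:main} and the Chebotarev density theorem to the Galois closure of the compositum of the fields $K_q(\sqrt q)$ with $q\le x$. Outside a set of density $O(1/\log\log x)$, each such $\ell$ lies under a prime $\lambda$ of degree $1$ in some $K_q$ with $q\le x$ and $\big(\frac q\ell\big)=s$.

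Only finitely many forms $f_q$ are involved, so we may discard their exceptional primes, along with the primes dividing $2mNq$. By Lemma~\ref{L:KL}, we have $L=K_q(\sqrt q)$. The projective residual representation of $f_q$ at $\lambda$ thus has image $\PSL_2(\FF_\ell)$ if $s=1$, and $\PGL_2(\FF_\ell)$ if $s=-1$.

This representation is unramified at the primes not dividing $3pq\ell$. Inertia at $p$ acts through $1\oplus\psi$, so its projective image is cyclic of order $m$.

The primes $\ell\equiv\pm1\pmod m$ for which the theorem fails therefore have upper density $O(1/\log\log x)$ for every $x$. They form a set of density zero. \qed

\end{document}
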